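\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vcentermath]{youngtab}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\fS{{\mathfrak S}}\def\fD{{\mathfrak D}}
\def\sH{{\mathcal H}}\def\sS{{\mathcal S}}
\def\sL{{\mathcal L}}\def\sR{{\mathcal R}}\def\sE{{\mathcal E}}
\def\sfs{{\mathsf s}}\def\sft{{\mathsf t}}\def\sfu{{\mathsf u}}
\def\sfS{{\mathsf S}}\def\sfT{{\mathsf T}}\def\sfU{{\mathsf U}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}
\def\tr{{\rm tr}}
\def\hook{\Lambda^+(r)_{m|n}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
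\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Supercells of quantum Schur superalgebras and descent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Rui constructed a cellular $\mathbb Q(v)$-basis of the quantum Schur
superalgebra, described its cells by a Robinson--Schensted--Knuth
super-correspondence, and showed that the cell modules are the irreducible
supermodules. We give a short proof of these results. It rests on the fact that
the image of a $q$-symmetrizer and the kernel of a $q$-antisymmetrizer are both
spanned by Kazhdan--Lusztig elements. The basis, its multiplication and its
cells then come from those of the Hecke algebra by discarding the permutations
with the wrong descent sets.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kazhdan and Lusztig \cite{KL}, the cells of the symmetric group
$\fS_r$ are governed by the Robinson--Schensted correspondence, and the left
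cell modules are the irreducible representations of its Hecke algebra $\sH$.
The same holds for $q$-Schur algebras, with semistandard tableaux in place of
standard ones \cite{DR98}. In the super setting, the Schur--Weyl duality of
Sergeev \cite{Se} and Berele--Regev \cite{BR}, quantized by Mitsuhashi
\cite{Mi}, labels the irreducible representations by hook partitions. Du and
Rui \cite{DR} found the cell theory behind this labelling. Their main theorem
says that the quantum Schur superalgebra over $\mathbb Q(v)$ has a cellular
basis of Kazhdan--Lusztig type, that the cells are given by a
Robinson--Schensted--Knuth (RSK) super-correspondence, and that the cell modules
form a complete set of irreducible supermodules.

The proof in \cite{DR} begins with double cosets and their trivial intersection
properties. It builds a standard basis from them, shows that the bar involution
is triangular on a rescaling of that basis, and identifies the resulting
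canonical basis. The super-correspondence comes from a separate study of
subsequences of the permutations in a certain right cell. The construction is
taken up again by Du and Gu \cite[\S7]{DG}. More recently, Guilhot and Poulain
d'Andecy \cite{GP} obtained two Kazhdan--Lusztig bases of a parabolic Hecke
algebra, again characterized by triangularity with respect to a double coset
basis, together with their cells and cellular structures in type $A$. Their
algebras correspond to a single weight which is purely even or purely odd.

In this paper we prove the theorem of Du and Rui, for the same basis and the
same correspondence, without double cosets, a standard basis or a bar
involution. The image of a $q$-symmetrizer and the kernel of a
$q$-antisymmetrizer are each spanned by the Kazhdan--Lusztig elements which
satisfy a condition on descents. Sums and intersections of such subspaces can be
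read off from their index sets. This gives the basis at once, and it shows that
the superalgebra acts on that basis by structure constants of $\sH$. The same
condition on descents picks out the matrices among the permutations, and the
supertableaux among the standard tableaux.

We quote only the classical facts about $\fS_r$ listed in \S2, on which the
proof in \cite{DR} also depends. No result of \cite{DR} is used. The theorems
there on integral forms and on quantum matrix superalgebras are neither needed
nor reproved.

Several of the ideas have a history. The description of the image of a
symmetrizer is due to Curtis \cite{Cu}. That of the kernel of an antisymmetrizer
is familiar from Deodhar's parabolic modules \cite{De}, and Sartori
\cite[\S3]{Sa} has studied one-sided modules which mix the two. Truncation of a
cellular algebra by an idempotent is discussed in \cite{KX}. Standardization of
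tableaux is classical; see \cite{HHLRU,Kw} for signed alphabets, and \cite{Mu}
for a symmetric super RSK algorithm. The passage from a cellular basis to the
irreducible modules follows \cite[\S3]{GL}. Our contribution is the shorter
route through these ideas.

After the review in \S2, we obtain the super-correspondence in \S3, and the
basis and its multiplication rule in \S4. Cells and irreducible supermodules are
treated in \S5. Theorem~\ref{RSK}, Corollary~\ref{basis}, Lemma~\ref{cells},
Proposition~\ref{cellular} and Theorem~\ref{main} are, respectively,
Theorem~4.7, Corollary~6.6, Lemma~7.3, Proposition~7.4 and Theorem~7.5 of
\cite{DR}.

\medskip
{\it The following notation is fixed once and for all.}

The integers $m,n\ge0$ and $r\ge 1$ satisfy $m+n>0$. The numbers $1,\dots,m+n$
are called {\it letters}. A letter $i$ is {\it even} if $i\le m$ and {\it odd}
if $i>m$. All algebras and vector spaces are over $F=\mathbb Q(v)$, and $q=v^2$.

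\section{The Hecke algebra and its cells}

Let $s_k=(k,k+1)\in\fS_r$ and let $l$ be the length function. The descent sets
of $w\in\fS_r$ are
$$\sR(w)=\{s_k\mid w(k)>w(k+1)\},\qquad \sL(w)=\sR(w^{-1}).$$
The Hecke algebra $\sH$ has a basis $\{T_w\}_{w\in\fS_r}$, with
$T_s^2=(q-1)T_s+q$ for $s=s_k$, and $T_wT_z=T_{wz}$ if $l(wz)=l(w)+l(z)$. It is
semisimple, and $\tau(T_w)=T_{w^{-1}}$ defines an anti-involution.

Let $\{C_w\}$ be the Kazhdan--Lusztig basis which is written $\{C'_w\}$ in
\cite{KL}. Then $C_s=v^{-1}(T_s+1)$ and $\tau(C_w)=C_{w^{-1}}$. The product
$C_sC_w$ is a linear combination of elements $C_z$ with $s\in\sL(z)$, and it
equals $(v+v^{-1})C_w$ if $s\in\sL(w)$; see \cite[\S2]{KL} or \cite[\S2]{Ge}.
Therefore
\begin{equation}\label{onegen}
\{h\in\sH\mid T_sh=qh\}=C_s\sH=\Span\{C_w\mid s\in\sL(w)\}.
\end{equation}
The preorder $\le_L$ is generated by the relations $z\le_Lw$ whenever $C_z$
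occurs in $hC_w$ for some $h\in\sH$. The preorders $\le_R$ and $\le_{LR}$ are
defined with right and with two-sided multiplication. The associated equivalence
relations are $\sim_L$, $\sim_R$ and $\sim_{LR}$.

Let $P(w)$ and $Q(w)$ be the Robinson--Schensted insertion and recording
tableaux of the word $w(1)\cdots w(r)$. We work with their {\it transposes}
$$\sfs(w)=P(w)^\tr,\qquad \sft(w)=Q(w)^\tr,$$
and write $\sh(w)$ for the common shape of $\sfs(w)$ and $\sft(w)$. Thus
$w\mapsto(\sfs(w),\sft(w))$ is a bijection from $\fS_r$ onto the pairs of
standard tableaux of equal shape with $r$ boxes. In a standard tableau $\sft$,
the entry $k+1$ lies either in a later column or in a lower row than $k$, but
not both. Put
$$\sE(\sft)=\{s_k\mid k+1\text{ lies in a later column of $\sft$ than }k\}.$$
By \cite[Theorem~7.13.1, Lemma~7.23.1]{St},
\begin{equation}\label{RS}
\sfs(w^{-1})=\sft(w),\qquad \sL(w)=\sE(\sfs(w)),\qquad \sR(w)=\sE(\sft(w)).
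\end{equation}
We write $C_{\sfs(w),\sft(w)}=C_w$. For a partition $\nu$ of $r$, let
$\sH^{\rhd\nu}$ be the span of the $C_w$ such that $\sh(w)$ strictly dominates
$\nu$.

\begin{thm}\label{KL}
{\rm(1)} For $w,z\in\fS_r$, we have $w\sim_Lz$ if and only if
$\sft(w)=\sft(z)$.

{\rm(2)} For $h\in\sH$ and standard tableaux $\sfs,\sft$ of shape $\nu$,
$$hC_{\sfs,\sft}\equiv\sum_{\sfu}c_h(\sfu,\sfs)\,C_{\sfu,\sft}
\pmod{\sH^{\rhd\nu}},$$
where $\sfu$ runs over the standard tableaux of shape $\nu$ and the scalars
$c_h(\sfu,\sfs)$ do not depend on $\sft$.
\end{thm}

This is the theorem of Kazhdan and Lusztig \cite[Theorem~1.4, \S\S4--5]{KL} in
the form of \cite[Example~1.2]{GL}. In this form it includes Lusztig's result
that distinct left cells in a two-sided cell are incomparable \cite[\S6]{Lu},
and the description of $\le_{LR}$ by dominance. Algebraic proofs of both are in
\cite[\S5]{Ge}. Note that, by (2) and its image under $\tau$, the relation
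$w\sim_{LR}z$ implies $\sh(w)=\sh(z)$.

\section{Matrices, supertableaux and the RSK super-correspondence}

A {\it weight} is a sequence $\al=(\al_1,\dots,\al_{m+n})$ of nonnegative
integers with sum $r$. It cuts $\{1,\dots,r\}$ into consecutive intervals
$R^\al_1,\dots,R^\al_{m+n}$ of sizes $\al_1,\dots,\al_{m+n}$. Let $J^+_\al$
(resp., $J_\al^-$) be the set of $s_k$ such that $k,k+1\in R^\al_i$ for some even
(resp., odd) letter $i$. Call a set $J$ of simple reflections {\it
$\al$-admissible} if
$$J^+_\al\subseteq J\quad\text{and}\quad J_\al^-\cap J=\emptyset,$$
and put
$$\fD(\al,\be)=\{w\in\fS_r\mid \sL(w)\text{ is $\al$-admissible and }
\sR(w)\text{ is $\be$-admissible}\}.$$
This is the set $\fD^{+,-}_{\al,\be}$ of \cite{DR}.

Let $M(m|n,r)$ be the set of $(m+n)\times(m+n)$ matrices $A=(a_{ij})$ of
nonnegative integers with sum $r$, such that $a_{ij}\le1$ whenever the letters
$i,j$ have different parities.

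\begin{Lemma}\label{matrices}
The rule $a_{ij}=|R_i^\al\cap wR_j^\be|$ defines a bijection from $\fD(\al,\be)$
onto the set of $A\in M(m|n,r)$ with row sums $\al$ and column sums $\be$.
\end{Lemma}

\begin{proof}
Say that an injective map between sets of integers has {\it type $i$} if it is
decreasing for $i$ even, and increasing for $i$ odd. Then $w\in\fD(\al,\be)$
means that $w$ has type $j$ on each $R_j^\be$ and $w^{-1}$ has type $i$ on each
$R_i^\al$.

Let $A$ be any matrix of nonnegative integers with row sums $\al$ and column
sums $\be$. Cut $R_j^\be$ into successive intervals $X_{1j},X_{2j},\dots$ of
sizes $a_{1j},a_{2j},\dots$, starting from the right if $j$ is even and from the
left if $j$ is odd. In the same way, according to the parity of $i$, cut
$R_i^\al$ into intervals $Y_{i1},Y_{i2},\dots$ of sizes $a_{i1},a_{i2},\dots$.

If $w\in\fD(\al,\be)$ has matrix $A$, monotonicity forces
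$R_j^\be\cap w^{-1}R_i^\al=X_{ij}$ and $R_i^\al\cap wR_j^\be=Y_{ij}$. So $w$
restricts to bijections $X_{ij}\to Y_{ij}$ which have both type $i$ and type
$j$. Conversely, any family of such bijections defines an element of
$\fD(\al,\be)$ with matrix $A$. Finally, such a bijection $X_{ij}\to Y_{ij}$
exists exactly when $i,j$ have the same parity or $a_{ij}\le1$, and it is then
unique.
\end{proof}

From now on we identify $A\in M(m|n,r)$ with the corresponding triple
$(\al,w_A,\be)$, and we put $\co(A)=\be$. The transpose $A^\tr$ is then
$(\be,w_A^{-1},\al)$.

A (semistandard) {\it supertableau} is a filling of a Young diagram by letters,
weakly increasing along rows and down columns, with no even letter repeated in a
column and no odd letter repeated in a row. It has {\it content} $\al$ if each
letter $i$ occurs $\al_i$ times. Let $I(\nu)$ be the set of supertableaux of
shape $\nu$, and let $\hook$ be the set of partitions $\nu$ of $r$ with
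$\nu_{m+1}\le n$. For a standard tableau $\sft$, let $\al(\sft)$ be obtained by
replacing every entry in $R_i^\al$ by $i$.

\begin{Lemma}\label{tableaux}
Let $\nu$ be a partition of $r$.

{\rm(1)} The map $\sft\mapsto\al(\sft)$ is a bijection from the standard
tableaux of shape $\nu$ with $\sE(\sft)$ $\al$-admissible onto the supertableaux
of shape $\nu$ and content $\al$.

{\rm(2)} The set $I(\nu)$ is nonempty if and only if $\nu\in\hook$.
\end{Lemma}

\begin{proof}
(1) Admissibility says that the successive elements of $R_i^\al$ move strictly
to the right in $\sft$ if $i$ is even, and strictly down if $i$ is odd. So
$\al(\sft)$ is a supertableau. We recover $\sft$ by numbering the boxes which
contain $i$ with the elements of $R_i^\al$, from left to right for $i$ even and
from top to bottom for $i$ odd. This numbering turns any supertableau of content
$\al$ into a standard tableau, because a letter repeated in a row is even and a
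letter repeated in a column is odd. The result is admissible by construction.

(2) The even letters in a column are distinct and come first, so row $m+1$ of a
supertableau consists of distinct odd letters. Hence $\nu_{m+1}\le n$.
Conversely, if $\nu_{m+1}\le n$, fill row $i$ with $i$ for $i\le m$, and fill
the rest of column $j$ with $m+j$. This gives a supertableau, which we denote by
$\sfT_\nu$.
\end{proof}

\begin{thm}\label{RSK}
For $A=(\al,w,\be)$, put $\sfS(A)=\al(\sfs(w))$ and $\sfT(A)=\be(\sft(w))$. Then
$A\mapsto(\sfS(A),\sfT(A))$ is a bijection
$$M(m|n,r)\longrightarrow\bigsqcup_{\nu\in\hook}I(\nu)\times I(\nu),$$
and $\sfS(A^\tr)=\sfT(A)$.
\end{thm}

\begin{proof}
By \eqref{RS}, we have $w\in\fD(\al,\be)$ if and only if $\sE(\sfs(w))$ is
$\al$-admissible and $\sE(\sft(w))$ is $\be$-admissible. Now apply
Lemma~\ref{tableaux}. The symmetry is the first equality in \eqref{RS}.
\end{proof}

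\begin{example}
Let $m=n=1$ and $A=\left(\begin{smallmatrix}2&0\\1&2\end{smallmatrix}\right)$,
so that $\al=(2,3)$ and $\be=(3,2)$. Then $w_A=32145$ and
$$\sfs(w_A)=\sft(w_A)=\young(123,4,5)\,,\qquad
\sfS(A)=\young(112,2,2)\,,\qquad\sfT(A)=\young(111,2,2)\,.$$
\end{example}

\begin{rem}
This is the correspondence of \cite[\S4]{DR}. There one takes the element $z$
with $Q(z)=Q(w_A)$ in the right cell of the longest element of the Young
subgroup $\fS_\nu$. One writes $z$ as the permutation carrying a standard
tableau $\sfu$ of shape $\nu$ to the tableau numbered from right to left along
successive rows, and the supertableau attached to $z$ is $\be(\sfu)$. The word
of $z^{-1}$ is the column word of $\sfu^\tr$. Hence $Q(z)=P(z^{-1})=\sfu^\tr$
and $\sfu=\sft(w_A)$. So the two definitions of $\sfT(A)$ agree, and by symmetry
so do those of $\sfS(A)$.
\end{rem}

\section{Signed $q$-permutation modules and a Kazhdan--Lusztig basis}

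Let $W_\al^\pm$ be the subgroup generated by $J_\al^\pm$, and let $l_\al^\pm$ be
the length of its longest element. Define
$$x_\al=v^{-l^+_\al}\sum_{w\in W^+_\al}T_w,\qquad
y_\al=v^{l^-_\al}\sum_{w\in W_\al^-}(-q)^{-l(w)}T_w,\qquad g_\al=x_\al y_\al.$$
The elements $x_\al$ and $y_\al$ commute and are fixed by $\tau$. They satisfy
$T_sx_\al=qx_\al$ for $s\in J^+_\al$, and $y_\al T_s=-y_\al$ for
$s\in J^-_\al$. It follows that $x_\al^2=k^+_\al x_\al$ and
$y_\al^2=k^-_\al y_\al$, where
$$k_\al^+=v^{-l_\al^+}\sum_{w\in W_\al^+}q^{l(w)}\ne0,\qquad
k_\al^-=v^{l_\al^-}\sum_{w\in W_\al^-}q^{-l(w)}\ne0.$$
Thus $g_\al/k_\al$ is an idempotent, where $k_\al=k_\al^+k_\al^-$.

The {\it quantum Schur superalgebra} over $F$ is
$$\sS=\End_\sH\Big(\bigoplus_\al g_\al\sH\Big)=\bigoplus_{\al,\be}\sS_{\al\be},
\qquad \sS_{\al\be}=\Hom_\sH(g_\be\sH,g_\al\sH),$$
where $\al,\be$ run over the weights. The degree of $\sS_{\al\be}$ is
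$\hat\al+\hat\be$, where
$\hat\al=\al_{m+1}+\dots+\al_{m+n}\in\mathbb Z/2\mathbb Z$. We multiply in $\sS$
by composition. The sign-twisted product of \cite{DR} gives an isomorphic
superalgebra, and is dealt with in Corollary~\ref{twist}. Since $g_\be$ is a
nonzero multiple of an idempotent, $\phi\mapsto\phi(g_\be)$ is a linear
isomorphism $\sS_{\al\be}\to g_\al\sH g_\be$.

The next result is the main step.

\begin{Prop}\label{key}
The space $x_\al\sH x_\be$ is spanned by the $C_w$ with
$J^+_\al\subseteq\sL(w)$ and $J_\be^+\subseteq\sR(w)$. The map
$h\mapsto y_\al hy_\be$ sends those with $w\in\fD(\al,\be)$ to a basis of
$g_\al\sH g_\be$, and sends the others to zero.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{imker}
x_\al\sH=\bigcap_{s\in J_\al^+}C_s\sH,\qquad
\{h\in\sH\mid y_\al h=0\}=\sum_{s\in J_\al^-}C_s\sH .
\end{equation}
By \eqref{onegen}, the intersection consists of the $h$ with $T_sh=qh$ for all
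$s\in J^+_\al$. It contains $x_\al\sH$, and each of its elements satisfies
$x_\al h=k_\al^+h$. This proves the first equality. Let $N$ be the right-hand
side of the second. We have $y_\al N=0$, since $y_\al C_s=0$ for
$s\in J^-_\al$. As $(T_s+1)\sH\subseteq N$ for these $s$, induction on length
gives $T_w\equiv(-1)^{l(w)}\pmod N$ for $w\in W_\al^-$. Hence
$k_\al^--y_\al\in N$, and $y_\al h=0$ implies
$k^-_\al h=(k_\al^--y_\al)h\in N$. This proves \eqref{imker}.

Applying $\tau$ gives the right-handed versions of \eqref{onegen} and
\eqref{imker}. Now $x_\al\sH x_\be=x_\al\sH\cap\sH x_\be$, and the first
assertion follows. The maps $h\mapsto y_\al h$ and $h\mapsto hy_\be$ are nonzero
multiples of commuting projections of $\sH$, so the kernel of their composite is
the sum of their kernels. This kernel is therefore
$$\Span\{C_w\mid \sL(w)\cap J_\al^-\ne\emptyset\ \text{ or }\
\sR(w)\cap J_\be^-\ne\emptyset\}.$$
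So, among the $C_w$ in $x_\al\sH x_\be$, those with $w\notin\fD(\al,\be)$ are
killed, and the rest have linearly independent images. These images span
$y_\al(x_\al\sH x_\be)y_\be=g_\al\sH g_\be$.
\end{proof}

For $A=(\al,w,\be)\in M(m|n,r)$, we may now define $\Theta_A\in\sS_{\al\be}$ by
$$\Theta_A(g_\be)=y_\al C_wy_\be.$$
This is the element $\Theta_A'$ of \cite[\S6]{DR}. Proposition~\ref{key} gives
the following.

\begin{Cor}\label{basis}
The set $\{\Theta_A\mid A\in M(m|n,r)\}$ is a basis of $\sS$.
\end{Cor}

\begin{Lemma}\label{mult}
{\rm(1)} For each $\phi\in\sS_{\ga\al}$ there is an $h\in\sH$ with the following
property. If $\be$ is any weight, $w\in\fD(\al,\be)$ and $hC_w=\sum_zc_zC_z$,
then
$$\phi\,\Theta_{(\al,w,\be)}=\sum_{z\in\fD(\ga,\be)}c_z\,\Theta_{(\ga,z,\be)}.$$

{\rm(2)} The linear map $*$ given by $\Theta_A^*=\Theta_{A^\tr}$ is an
anti-involution of $\sS$.
\end{Lemma}

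\begin{proof}
(1) Since $\phi(g_\al)\in g_\ga\sH g_\al$, we can write
$\phi(y_\al x_\al)=y_\ga hx_\al$ with $h\in x_\ga\sH$. Then
$\phi(y_\al u)=y_\ga hu$ for all $u\in x_\al\sH$. Taking $u=C_wy_\be$, we get
$$\phi\,\Theta_{(\al,w,\be)}(g_\be)=y_\ga(hC_w)y_\be.$$
As $hC_w\in x_\ga\sH x_\be$, the formula follows from Proposition~\ref{key}.

(2) For $\psi\in\sS_{\al\be}$ we have $\psi^*(g_\al)=\tau(\psi(g_\be))$, because
this holds for the basis elements. For $\phi\in\sS_{\ga\al}$ we have
$\phi\psi(g_\be)=k_\al^{-1}\phi(g_\al)\psi(g_\be)$. Applying $\tau$ gives
$$(\phi\psi)^*(g_\ga)=k_\al^{-1}\psi^*(g_\al)\phi^*(g_\ga)
=\psi^*\phi^*(g_\ga).\qedhere$$
\end{proof}

\section{Supercells and irreducible representations}

We recall the cell relations of \cite[Definition~7.1]{DR}.

\begin{Defn}
For $A,B\in M(m|n,r)$, write $A\le_LB$ if $w_A\le_Lw_B$ and $\co(A)=\co(B)$.
Write $A\le_RB$ if $A^\tr\le_LB^\tr$, and let $\le_{LR}$ be the preorder
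generated by these two. The classes of the associated equivalence relations
$\sim_L$, $\sim_R$ and $\sim_{LR}$ are the left, right and two-sided {\it
supercells}.
\end{Defn}

\begin{Lemma}\label{cells}
For $A,B\in M(m|n,r)$,
\begin{enumerate}
\item $A\sim_LB$ if and only if $\sfT(A)=\sfT(B)$;
\item $A\sim_RB$ if and only if $\sfS(A)=\sfS(B)$;
\item $A\sim_{LR}B$ if and only if $\sfT(A)$ and $\sfT(B)$ have the same shape.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{tableaux}(1), the supertableau $\sfT(A)$ and the pair
$(\co(A),\sft(w_A))$ determine each other. So (1) follows from
Theorem~\ref{KL}(1), and (2) follows by transposing. If $A\sim_{LR}B$, then
$w_A\sim_{LR}w_B$, so the shapes agree. If the shapes agree, the matrix $D$
corresponding to $(\sfS(A),\sfT(B))$ satisfies $A\sim_RD\sim_LB$.
\end{proof}

Using Theorem~\ref{RSK}, write $\Theta_{\sfS(A),\sfT(A)}=\Theta_A$. Let
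$\sS^{\rhd\nu}$ be the span of the $\Theta_{\sfS,\sfT}$ whose shape strictly
dominates $\nu$.

\begin{Prop}\label{cellular}
The basis $\{\Theta_{\sfS,\sfT}\mid\nu\in\hook,\ \sfS,\sfT\in I(\nu)\}$ is
cellular in the sense of \cite{GL}. That is,
$\Theta_{\sfS,\sfT}^*=\Theta_{\sfT,\sfS}$, and for $\phi\in\sS$ and
$\sfS,\sfT\in I(\nu)$,
\begin{equation}\label{cell}
\phi\,\Theta_{\sfS,\sfT}\equiv\sum_{\sfU\in I(\nu)}c_\phi(\sfU,\sfS)\,
\Theta_{\sfU,\sfT}\pmod{\sS^{\rhd\nu}},
\end{equation}
with scalars $c_\phi(\sfU,\sfS)$ which do not depend on $\sfT$.
\end{Prop}

\begin{proof}
The first equality follows from the symmetry in Theorem~\ref{RSK}. For
\eqref{cell} we may assume that $\phi\in\sS_{\ga\al}$. The product is zero unless
$\sfS$ has content $\al$. In that case write $\sfS=\al(\sfs)$ and
$\sfT=\be(\sft)$ as in Lemma~\ref{tableaux}, and choose $h$ for $\phi$ as in
Lemma~\ref{mult}(1). That lemma and Theorem~\ref{KL}(2) give
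$$\phi\,\Theta_{\sfS,\sfT}\equiv\sum_\sfu c_h(\sfu,\sfs)\,
\Theta_{\ga(\sfu),\sfT}\pmod{\sS^{\rhd\nu}},$$
where $\sfu$ runs over the standard tableaux of shape $\nu$ with $\sE(\sfu)$
$\ga$-admissible. These coefficients do not depend on $\sfT$.
\end{proof}

For $\nu\in\hook$ and $\sfT\in I(\nu)$, the {\it left cell module} is
$$L(\nu)_\sfT=\big(\sS^{\rhd\nu}+\Span\{\Theta_{\sfS,\sfT}\mid\sfS\in I(\nu)\}
\big)\big/\sS^{\rhd\nu}.$$
It becomes a supermodule when the class of $\Theta_{\sfS,\sfT}$ is given the
degree $\hat\al$, where $\al$ is the content of $\sfS$. Up to an overall shift,
this is the grading inherited from $\sS$. Put $L(\nu)=L(\nu)_{\sfT_\nu}$. As
usual, a supermodule and its parity shift are counted as one in a
classification.

\begin{thm}\label{main}
For all $\nu\in\hook$ and $\sfT\in I(\nu)$, the supermodules $L(\nu)_\sfT$ and
$L(\nu)$ are isomorphic. The $L(\nu)$, for $\nu\in\hook$, are absolutely
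irreducible and pairwise non-isomorphic, and every irreducible
$\sS$-supermodule is isomorphic to one of them.
\end{thm}

\begin{proof}
By \eqref{cell}, the map $\Theta_{\sfS,\sfT}\mapsto\Theta_{\sfS,\sfT_\nu}$
induces an even isomorphism $L(\nu)_\sfT\to L(\nu)$. Consider the algebra
homomorphism
$$\rho:\sS\longrightarrow\prod_{\nu\in\hook}\End_FL(\nu).$$
Its kernel multiplies every basis element of shape $\nu$ into $\sS^{\rhd\nu}$,
so it is a nilpotent ideal. But $\sS$ is semisimple, being the endomorphism
algebra of a finite-dimensional module over the semisimple algebra $\sH$. Hence
$\rho$ is injective. Both sides have dimension $\sum_\nu|I(\nu)|^2$, so $\rho$
is an isomorphism. The $L(\nu)$ are nonzero by Lemma~\ref{tableaux}(2). They are
therefore absolutely irreducible and pairwise non-isomorphic, and they exhaust
the irreducible $\sS$-modules.

It remains to consider gradings. Let $\varepsilon\in\sS$ be the even element
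which acts on $g_\al\sH$ by $(-1)^{\hat\al}$. Then $\varepsilon^2=1$, and
$\varepsilon$ commutes with even elements and anticommutes with odd ones. Let
$V$ be an irreducible supermodule, and let $p$ act by $(-1)^i$ on $V_i$. Then
$p\varepsilon$ is an even $\sS$-endomorphism of $V$ with square $1$, so
$p=\pm\varepsilon$ on $V$. Every submodule of $V$ is thus graded, and
$V\cong L(\nu)$ as a module for some $\nu$. Since $\varepsilon$ acts by $(-1)^i$
on $L(\nu)_i$, this isomorphism either preserves or reverses parity.
\end{proof}

Finally we pass to the product
$\phi\bullet\psi=(-1)^{\deg\phi\,\deg\psi}\phi\psi$ used in \cite[\S5]{DR}. Let
$\sigma$ be the linear map which multiplies $\sS_{\al\be}$ by
$(-1)^{\hat\al(\hat\al+\hat\be)}$.

\begin{Cor}\label{twist}
The map $\sigma$ is a superalgebra isomorphism $(\sS,\bullet)\to\sS$.
Theorem~\ref{main} holds unchanged for $(\sS,\bullet)$, and the elements
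$\sigma(\Theta_{\sfS,\sfT})=\pm\Theta_{\sfS,\sfT}$ form a cellular basis of
$(\sS,\bullet)$.
\end{Cor}

\begin{proof}
The equality $\sigma(\phi\bullet\psi)=\sigma(\phi)\sigma(\psi)$ is the identity
$$(a+b)(b+c)+a(a+c)=a(a+b)+b(b+c)$$
in $\mathbb Z/2\mathbb Z$. Since $\sigma=\sigma^{-1}$ only changes the signs of
basis elements, it preserves the subspaces which define the $L(\nu)_\sfT$. So it
transports Proposition~\ref{cellular} and Theorem~\ref{main} to
$(\sS,\bullet)$.
\end{proof}

\begin{rem}
The signs are needed, and \cite[Proposition~7.4]{DR} should be read with them
when the product is $\bullet$. Indeed, for $m=n=r=1$ the $\Theta_{\sfS,\sfT}$
are the matrix units $E_{ij}$. We have $E_{21}\bullet E_{11}=E_{21}$ and
$E_{21}\bullet E_{12}=-E_{22}$, so without the signs the coefficients in
\eqref{cell} would depend on $\sfT$.
\end{rem}

\end{document}
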